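\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\stEnd}{\underline{\mathrm{End}}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\stmod}{\mbox{\underline{mod}-}}
\newcommand{\stlrp}{\underline{\mathrm{lrp}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Inverting stable twists on the simple module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dugas' theorems that the spherical and $\mathbb{P}^n$ stable twists of an elementary local symmetric algebra are auto-equivalences of its stable module category. We apply the twist to the simple module, apply the adjoint functor to the result, and find that the simple module is returned. Induction on length then finishes the proof. No spanning classes are used, and the effect of a twist on morphisms is never computed.
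\end{abstract}

\maketitle

\section{Introduction}

Over the group algebra of a $p$-group in characteristic $p$, tensoring with an endo-trivial module is an auto-equivalence of the stable module category, and Alperin \cite{Alp} showed that relative syzygies of the trivial module are a source of such modules. A general local symmetric algebra has no tensor product of modules. Nevertheless, Dugas \cite{Dug} found bimodule versions of these equivalences, patterned on the twists of Seidel and Thomas \cite{ST} and of Huybrechts and Thomas \cite{HT}. They are of interest because they often fail to lift to the derived category. The purpose of this note is to give a simpler proof that they are equivalences.

To state the results, let $A$ be a finite-dimensional local symmetric algebra over a field $k$, with $A/\rad A=k$. Let $R=k[x]\cong k[t]/(t^m)$, $m\geq 2$, be a subalgebra over which $A$ is free on each side. Put
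$$T=k\otimes_RA=A/xA,\qquad B=A\otimes_RA,$$
and let $K$ be the kernel of the multiplication map $\mu:B\to A$. The following are Theorems 5.4 and 6.2 of \cite{Dug}.

\begin{theorem}[see Theorem \ref{thm:sph}]
If $\stEnd_A(T)\cong k[\psi]/(\psi^2)$, then $-\otimes_AK$ is an exact auto-equivalence of $\stmod A$.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:Pn}]
Suppose that $\stEnd_A(T)=k[\psi]/(\psi^{n+1})$ with $n\geq1$, where $\psi$ is left multiplication by an element $y\in A$ commuting with $x$. Let $H:B\to B$ be the bimodule map with $H(1\otimes1)=y\otimes1-1\otimes y$. If $Q$ is the cone of any map $\cone(H)\to A$ induced by $\mu$ in the stable category of bimodules, then $-\otimes_AQ$ is an exact auto-equivalence of $\stmod A$.
\end{theorem}

The proofs in \cite{Dug} use Bridgeland's criteria \cite{Bri} with the spanning class $\{T\}\cup T^\perp$. This requires following the morphisms $T\to T$ and $\Omega T\to T$ through each cone construction. Li and Liu \cite{LL} have since extended the construction to non-local symmetric algebras and to longer iterated cones, working with the same spanning class and the same two families of morphisms. We treat only Dugas' setting.

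Our argument follows a single object instead. We show that a bimodule $M$, projective on each side, gives an equivalence as soon as
$$\Hom_A(M,\,k\otimes_AM)\cong k\quad\text{in }\stmod A.$$
This plays the part of the equation $N\otimes_kN^*\cong k$ for an endo-trivial module. For $M=K$ and for $M=Q[-2]$, the module $N=k\otimes_AM$ is stably isomorphic to $k$ after restriction to $R$. Coinducing it back to $A$ therefore gives $T$, and as a result $\Hom_A(M,-)$ retraces the one or two triangles by which $N$ was built from $k$.

Several ingredients have precedents. Testing a stable functor on simple modules is familiar from Linckelmann's theorem \cite{Lin} and from \cite[Theorem 3.4]{Dug}, and our proof of essential surjectivity adapts that of \cite[Theorem 3.3]{Bri}. The description of $k\otimes_AM$ as a relative syzygy comes from \cite[Remark 5.2 and Proposition 6.5]{Dug}, and Lemma \ref{lem:res} below is essentially \cite[Lemma 4.1]{Dug}, proved by a similar pairing. None of these results is assumed here. We rely only on the basic theory of stable categories, as in \cite[Chapter I]{Hap}.

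Section 2 proves the criterion above, and Section 3 contains three lemmas on restriction and coinduction. The two theorems are proved in Sections 4 and 5. Section 6 gives an example and a mild generalization.

All modules are finite-dimensional right modules, maps are composed from right to left, and $D=\Hom_k(-,k)$. The suspension $\Omega^{-1}$ of a stable category is written $[1]$. If $\Lambda\neq k$ is local and self-injective with residue field $k$, then $\stEnd_\Lambda(k)=k$, and
\begin{equation}\label{eq:detect}
\stHom_\Lambda(k,Z)\neq0\neq\stHom_\Lambda(Z,k)\quad\text{for every non-projective module }Z.
\end{equation}
Indeed, we may assume that $Z$ has no projective summand. A nonzero map $k\to Z$ factoring through a projective would extend to an embedding $\Lambda\to Z$, which would split. The other assertion is dual.

\section{A criterion for left-right projective bimodules}

An $(A,A)$-bimodule is \emph{left-right projective} if it is projective on each side. Such bimodules form a triangulated subcategory $\stlrp(A)$ of the stable category of bimodules. For a fixed module $X$, the functors $X\otimes_A-$ and $\Hom_A(-,X)$ preserve short exact sequences of left-right projective bimodules, and they send projective bimodules to projective modules. Hence they send triangles in $\stlrp(A)$ to triangles in $\stmod A$, the second one contravariantly. In particular, $-\otimes_AM$ is an equivalence if and only if $-\otimes_A(M[1])$ is.

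For a fixed left-right projective $M$, put $F=-\otimes_AM$ and $G=\Hom_A(M,-)$. The right and left adjoints of $F$ are given by tensoring with $\Hom_A(M_A,A)$ and $\Hom_A({}_AM,A)$ respectively. Since $A\cong DA$, both of these bimodules are isomorphic to $DM$. Thus $G$ is adjoint to $F$ on both sides. Both functors are exact and preserve projectives, so both adjunctions descend to $\stmod A$.

\begin{proposition}\label{prop:crit}
Let $M$ be a left-right projective bimodule. If $\Hom_A(M,k\otimes_AM)\cong k$ in $\stmod A$, then $-\otimes_AM$ is an exact auto-equivalence of $\stmod A$.
\end{proposition}

\begin{proof}
We work in $\stmod A$. The unit $1\to GF$ and the counit $FG\to1$ carry short exact sequences of modules to morphisms of triangles. By induction on length, it is enough to show that each is invertible at $k$.

Since $GFk\cong k$, we have $Fk\neq0$. The unit $k\to GFk$ is adjoint to $1_{Fk}$, so it is nonzero, and hence invertible. The unit is therefore invertible at every module.

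Complete the counit at $k$ to a triangle
$$FGk\xrightarrow{\ \varepsilon\ }k\longrightarrow Z\longrightarrow FGk[1].$$
As the unit is invertible, so is $G\varepsilon$, and thus $GZ=0$. Since $G$ is also left adjoint to $F$, the last map of the triangle vanishes, and $\varepsilon$ is a split monomorphism. By \eqref{eq:detect} there is a nonzero map $Fk\to k$, and by adjunction it factors through $\varepsilon$. So $\varepsilon\neq0$, and $\varepsilon$ is invertible because $k$ is indecomposable.
\end{proof}

\section{Restriction and coinduction}

We keep the notation of the introduction, and write $X_R$ for the restriction of an $A$-module $X$. Restriction has the left adjoint $-\otimes_RA$ and the right adjoint $C=\Hom_R(A,-)$, where $A$ acts by $(\varphi a)(b)=\varphi(ab)$. As $A$ is free over $R$ on each side, these three functors are exact and preserve projectives. Both adjunctions therefore hold in the stable categories.

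\begin{lemma}\label{lem:coind}
There is an isomorphism $T\cong C(k)$. If $y\in A$ commutes with $x$, it carries left multiplication by $y$ on $T$ to the map $\varphi\mapsto\varphi(-\cdot y)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a symmetrizing form on $A$. The module $C(k)$ consists of the linear forms on $A$ which vanish on $Ax$. The form $\lambda(b\cdot-)$ does so if and only if $xb=0$. Since ${}_RA$ is free, the elements $b$ with this property make up $x^{m-1}A\cong A/xA$. Thus $a+xA\mapsto\lambda(x^{m-1}a\cdot-)$ is an isomorphism. The second claim is the identity $\lambda(x^{m-1}yab)=\lambda(x^{m-1}aby)$.
\end{proof}

We identify $T$ with $C(k)$ from now on, so that
\begin{equation}\label{eq:adj}
\stHom_A(T,X)\cong\stHom_R(k,X_R)\qquad\text{and}\qquad\stHom_A(X,T)\cong\stHom_R(X_R,k).
\end{equation}
The second isomorphism is restriction followed by the counit $v:T_R\to k$. In particular, a stable map into $T$ is zero if its restriction is zero.

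Let $L=\rad T$. Applying $k\otimes_A-$ to the sequence of left-right projective bimodules
\begin{equation}\label{eq:K}
0\longrightarrow K\xrightarrow{\ \kappa\ }B\xrightarrow{\ \mu\ }A\longrightarrow0
\end{equation}
identifies $k\otimes_AK$ with $L$ and gives the exact sequence
\begin{equation}\label{eq:L}
0\longrightarrow L\xrightarrow{\ i\ }T\xrightarrow{\ \pi\ }k\longrightarrow0.
\end{equation}
Over $R$, this is split by the map $u:k\to T_R$ with $u(1)=1+xA$.

\begin{lemma}\label{lem:res}
Suppose that $\stEnd_A(T)=k[\psi]/(\psi^{n+1})$ with $n\geq 1$. Then
$$(u,\psi u,\dots,\psi^nu):k^{n+1}\longrightarrow T_R$$
is an isomorphism in $\stmod R$. It identifies the restriction of $i$ with the inclusion of the last $n$ summands.
\end{lemma}

\begin{proof}
Let $\iota:k\to T$ be the $A$-linear map adjoint to $1_k$, so that $v\iota=1$. Then $v(\iota\pi)u=1$. An endomorphism of $T$ representing $\psi$ is not surjective, so $\pi\psi=0$. Hence $\iota\pi$ annihilates $\psi$, and is a scalar multiple of $\psi^n$. It follows that the scalar $v\psi^lu\in\stEnd_R(k)=k$ is nonzero for $l=n$, while it is zero for $l>n$.

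The matrix $(v\psi^{a+b}u)_{0\leq a,b\leq n}$ is therefore invertible, and the map in the statement is a split monomorphism. By \eqref{eq:adj} we have $\dim\stHom_R(k,T_R)=n+1$, so its complement is zero by \eqref{eq:detect}. Finally, $\pi u=1$ and $\pi\psi=0$ show that $\pi$ restricts to the projection onto the first summand, which gives the claim about $i$.
\end{proof}

The next lemma is the main step. If $y\in A$ commutes with $x$, then $H(a\otimes b)=ay\otimes b-a\otimes yb$ defines a bimodule endomorphism of $B$. An upper star denotes the effect of $\Hom_A(-,X)$ on a bimodule map, and we identify $\Hom_A(A,X)$ with $X$.

\begin{lemma}\label{lem:key}
Let $X$ be an $A$-module with $X_R\cong k$ in $\stmod R$, and let $f:X\to T$ be nonzero in $\stmod A$. Then there is an isomorphism $\alpha:\Hom_A(B,X)\to T$ in $\stmod A$ such that
\begin{enumerate}
\item $\alpha\mu^*=f$; and
\item if $y\in\rad A$ commutes with $x$, then $\alpha H^*\alpha^{-1}$ is left multiplication by $y$.
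\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Hom_A(B,X)$ with $C(X_R)$ by $\Phi\mapsto\Phi(-\otimes1)$. Then $\mu^*$ is the unit $X\to C(X_R)$. The map $f':X_R\to k$ adjoint to $f$ is nonzero, and hence invertible, in $\stmod R$. So $\alpha=C(f')$ is an isomorphism, and (1) holds by adjunction.

For (2), we have
$$(H^*\varphi)(a)=\varphi(ay)-\varphi(a)y\qquad(\varphi\in C(X_R),\ a\in A).$$
The second term is $C$ applied to right multiplication by $y$ on $X_R$. This is a nilpotent element of $\stEnd_R(X_R)\cong k$, so it is zero. The first term defines a natural endomorphism of the functor $C$. Thus $\alpha$ carries it to the map $\varphi\mapsto\varphi(-\cdot y)$ on $C(k)$, and Lemma \ref{lem:coind} applies.
\end{proof}

\section{The spherical case}

\begin{definition}[\cite{Dug}]
If $\stEnd_A(T)\cong k[\psi]/(\psi^2)$, the functor $\sigma_R=-\otimes_A\cone(\mu)$ is called a \emph{spherical stable twist}. Here $\cone(\mu)\cong K[1]$ in $\stlrp(A)$.
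\end{definition}

The hypothesis is equivalent to $T_R\cong k^2$ in $\stmod R$. One direction is Lemma \ref{lem:res}. For the other, $\stEnd_A(T)$ is local with residue field $k$, and is two-dimensional by \eqref{eq:adj}.

\begin{theorem}\label{thm:sph}
If $\stEnd_A(T)\cong k[\psi]/(\psi^2)$, then $-\otimes_AK$ and $\sigma_R$ are exact auto-equivalences of $\stmod A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:res}, $L_R\cong k$ in $\stmod R$ and $i:L\to T$ is nonzero in $\stmod A$. Applying $\Hom_A(-,L)$ to \eqref{eq:K} shows that $\Hom_A(K,L)$ is a cone of $\mu^*$. By Lemma \ref{lem:key}(1) with $f=i$, and by \eqref{eq:L},
$$\Hom_A(K,k\otimes_AK)=\Hom_A(K,L)\cong\cone(\mu^*)\cong\cone(i)\cong k.$$
Now apply Proposition \ref{prop:crit}.
\end{proof}

\section{The $\mathbb{P}^n$ case}

\begin{definition}[\cite{Dug}]
Suppose that $\stEnd_A(T)=k[\psi]/(\psi^{n+1})$ with $n\geq1$, where $\psi$ is left multiplication by an element $y$ commuting with $x$. Since $\mu H=0$, we may factor $\mu$ in $\stlrp(A)$ as the canonical map $B\to\cone(H)$ followed by some $\bar\mu:\cone(H)\to A$. With $Q=\cone(\bar\mu)$, the functor $\rho_{R,y}=-\otimes_AQ$ is called a \emph{$\mathbb{P}^n$ stable twist}.
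\end{definition}

Note that $y\in\rad A$, because $\psi$ is not invertible. We allow any choice of $\bar\mu$. In the factorization of $\mu$, the cones of $B\to\cone(H)$, of $\mu$ and of $\bar\mu$ are $B[1]$, $K[1]$ and $Q$. The connecting maps of the first two are $-H[1]$ and $-\kappa[1]$. Setting $M=Q[-2]$, we therefore obtain from the octahedral axiom a triangle
\begin{equation}\label{eq:M}
M\longrightarrow B\xrightarrow{\ \theta\ }K\longrightarrow M[1]\qquad\text{with}\quad\kappa\theta=H
\end{equation}
in $\stlrp(A)$. This is the form in which the double cone appears in \cite{LL}.

\begin{theorem}\label{thm:Pn}
Every $\mathbb{P}^n$ stable twist is an exact auto-equivalence of $\stmod A$.
\end{theorem}

\begin{proof}
Let $N=k\otimes_AM$. By Proposition \ref{prop:crit}, it suffices to prove that $\Hom_A(M,N)\cong k$. Applying $k\otimes_A-$ to \eqref{eq:M} gives a triangle
$$N\xrightarrow{\ j\ }T\xrightarrow{\ h\ }L\longrightarrow N[1]\qquad\text{with}\quad ih=k\otimes H=-\psi,$$
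since $y$ acts as zero on $k$. By Lemma \ref{lem:res}, the restriction of $h$ is the map $k^{n+1}\to k^n$ which sends $\psi^au$ to $-\psi^{a+1}u$. This is a split epimorphism with kernel $k$. Hence $N_R\cong k$ and $j\neq0$.

Let $\alpha$ be given by Lemma \ref{lem:key} for $f=j$. Since $\alpha\mu^*=j$, there is an isomorphism of triangles
$$\xymatrix{
N\ar[r]^-{\mu^*}\ar@{=}[d]&\Hom_A(B,N)\ar[r]^{\kappa^*}\ar[d]^{\alpha}&\Hom_A(K,N)\ar[r]\ar[d]^{\beta}&N[1]\ar@{=}[d]\\
N\ar[r]^{j}&T\ar[r]^{h}&L\ar[r]&N[1].}$$
By \eqref{eq:M}, the module $\Hom_A(M,N)$ is a cone of $\theta^*$, and therefore of $g=\alpha\theta^*\beta^{-1}:L\to T$. Lemma \ref{lem:key}(2) gives
$$gh=\alpha\theta^*\kappa^*\alpha^{-1}=\alpha H^*\alpha^{-1}=\psi=-ih.$$
As $h$ restricts to a split epimorphism, $g+i$ restricts to zero, and so $g=-i$ by \eqref{eq:adj}. We conclude that $\Hom_A(M,N)\cong\cone(i)\cong k$.
\end{proof}

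\section{An example and further remarks}

\subsection{Dihedral algebras}
Let $A=k\langle x,z\rangle/(x^2,z^2,(xz)^q-(zx)^q)$ with $q\geq2$, and let $R=k[x]$, as in \cite[Section 7.1]{Dug}. The module $T$ has basis $1,z,zx,\dots,(zx)^{q-1}z$. Right multiplication by $x$ kills the first and last of these elements and pairs off the others, so $L_R\cong k\oplus R^{q-1}$. The sequence used in the proof of Theorem \ref{thm:sph} is then
$$0\longrightarrow L\longrightarrow T\oplus A^{q-1}\longrightarrow k\oplus A^{q-1}\longrightarrow0.$$
Its last term is $\Hom_A(K,L)$, of dimension $1+4q(q-1)=(\dim L)^2$, just as for the endomorphism algebra of an endo-trivial module.

\subsection{Other subalgebras}
Both theorems hold for any subalgebra $R\neq k$ over which $A$ is free on each side, provided that $y$ is required to centralize $R$. Such an $R$ is local with residue field $k$. It is also self-injective, since $A_R\cong D({}_RA)$ is both free and injective. Beyond these properties, the form of $R$ was used only in Lemma \ref{lem:coind}. To adapt that proof, replace $xA$ by $(\rad R)A$, replace $Ax$ by $A(\rad R)$, and replace $x^{m-1}$ by an element spanning the socle of $R$.

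\subsection{A question}
Proposition \ref{prop:crit} uses the fact that $A$ has only one simple module. It would be interesting to know whether retracing triangles from each simple module in turn gives an equally short proof for the non-local equivalences of \cite{LL}.

\end{document}
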